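# A short proof of Pittel's square-root bound for common subtrees of Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take two independent critical Galton–Watson trees, conditioned to have $n$ leaves and labelled at random. Pittel proved that the expected number of common induced subtrees with $a$ leaves is exponentially small once $a$ exceeds an explicit multiple of $\sqrt n$. We give a short elementary proof, with no enumeration, complex analysis or local limit theorem. It needs only finite variance, and it improves the constant for every non-binary offspring distribution.

## 1. The result

### Setting

Let $\mathbf p=(p_j)_{j\ge0}$ be a probability distribution with

$$p_1=0,\qquad \sum_j jp_j=1,\qquad \sigma^2:=\sum_j j(j-1)p_j<\infty. \tag{H}$$

In particular $p_0>0$. As in Pittel's model [8], trees are rooted and the children of each vertex are ordered.

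Let $T$ be the Galton–Watson tree with offspring distribution $\mathbf p$. It is almost surely finite. Let $L$ be its number of leaves, put $q_n=\mathbb P(L=n)$, and call $n$ *admissible* if $q_n>0$. For admissible $n$, let $T_n$ be $T$ conditioned on $L=n$, with its leaves labelled by a uniformly random bijection with $[n]$.

Let $S$ be a nonempty set of leaves of a tree. A vertex is a *branch point* of $S$ if at least two of the subtrees rooted at its children meet $S$. Following [8], $S$ *induces a tree* if, at each branch point, all of these subtrees meet $S$. The induced tree consists of $S$ and its branch points, with the inherited ancestry, order and labels.

Let $X_{n,a}$ be the number of $a$-element subsets of $[n]$ that induce the same labelled ordered tree in two independent copies of $T_n$. Let $M_n=\max\{a:X_{n,a}>0\}$.

### Previous results

For unordered binary trees, an $O(\sqrt n)$ bound on the largest common subtree was proved by Bryant, McKenzie and Steel [2] in the uniform model. Bernstein et al. [1] extended it to exchangeable, sampling-consistent models, and Misra and Sullivant [7] to all exchangeable models, with any constant above $e\sqrt2$. For uniform binary trees, Budzinski and Sénizergues [3] proved that the size is at most $n^{1/2-\delta}$ with high probability, for some $\delta>0$.

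For general offspring distributions, the only bound on $\mathbb E X_{n,a}$ that I know of in the literature is Pittel's [8, Theorem 3.5]. He assumes in addition that $\sum_j p_jz^j$ has radius of convergence greater than $1$, and that

$$g:=\gcd\{j-1: j\ge2,\ p_j>0\}$$

equals $1$. His conclusion is part (ii) of the theorem below, for the single term $\mathbb EX_{n,a}$ and for $M_n$, with $c$ equal to

$$c(\mathbf p)=\frac{e\,p_0\max(\chi^{-2},\chi^{-1})}{\sqrt\mu},\qquad \chi=\sqrt{2p_0\sigma^2},\qquad \mu=\max_{r\ge0}\Big(r-\sum_{j\ge2}p_j^2r^j\Big).$$

### What is proved here

**Theorem.** *Assume* (H).

*(i) Every admissible $n$ satisfies $n\equiv1\pmod g$, and every sufficiently large such $n$ is admissible. All $n\ge1$ are admissible if and only if $p_2>0$.*

*(ii) Let $c>0$ satisfy $c\ge e\,p_2/\sigma^2$, and let $\varepsilon\in(0,\frac12]$. For all sufficiently large admissible $n$ and all integers $a\ge(1+\varepsilon)c\sqrt n$,*

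$$\mathbb E X_{n,a}\le\sum_{b\ge a}\mathbb E X_{n,b}\le(1-\varepsilon)^a.$$

*Consequently,*

$$\mathbb P\big(M_n\ge(1+\varepsilon)c\sqrt n\big)\le(1-\varepsilon)^{(1+\varepsilon)c\sqrt n}.$$

The main contribution is the proof. The statement also strengthens Pittel's in two ways.

- Finite variance replaces exponential moments, and $g$ is arbitrary.
- The constant $ep_2/\sigma^2$ equals $c(\mathbf p)=e/2$ in the binary case $p_0=p_2=\frac12$, and is strictly smaller than $c(\mathbf p)$ in every other case.

Section 3 verifies the comparison of constants. It also shows that "sufficiently large", which the wording of [8] omits, is necessary in both parts.

The idea is to mark the leaves of the *unconditioned* tree independently. The law of the tree induced by the marks satisfies a one-line recursion. To return to $T_n$ we can afford to lose a factor $e^{o(\sqrt n)}$, so a very crude lower bound on $q_n$ suffices.

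## 2. Proof

**Part (i).** A tree has $1+\sum_v(d_v-1)$ leaves, where $v$ runs over the non-leaf vertices and $d_v$ is the number of children of $v$. Any finite list of such degrees can be realised by repeatedly giving children to a leaf. So $n$ is admissible exactly when $n-1$ is a sum, possibly empty, of elements of $\{j-1:j\ge2,\ p_j>0\}$. These sums are multiples of $g$ and include all large multiples of $g$. They include all nonnegative integers exactly when $p_2>0$. ∎

For part (ii), call an unlabelled finite ordered tree a *shape* if no vertex has exactly one child. Write $|t|$ for the number of leaves of a shape $t$. A shape is either the single vertex $\bullet$, or has the form $(t_1,\dots,t_j)$, a root with $j\ge2$ shapes attached in order.

### Step 1. Remove the labels

Fix $a\le n$. For $|t|=a$, let $\pi(t)$ be the probability that a uniformly random set of $a$ leaves of $T_n$ induces a tree of shape $t$.

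The labels in a fixed $a$-set $S\subseteq[n]$ occupy a uniformly random set of leaves, in an independent uniformly random order. So $S$ induces each of the $a!$ labellings of $t$ with probability $\pi(t)/a!$. By independence of the two trees and $a!\ge(a/e)^a$,

$$\mathbb E X_{n,a}=\binom na\frac1{a!}\sum_{|t|=a}\pi(t)^2\le\Big(\frac{e^2n}{a^2}\Big)^a\sum_{|t|=a}\pi(t)^2. \tag{1}$$

This is the usual first-moment computation, as in [1, 2, 7]. The last sum is at most $1$, so (1) already gives a square-root bound with constant $e$. The remaining steps lower the constant.

### Step 2. Mark the leaves

Mark each leaf of the unconditioned tree $T$ independently with probability $\theta\in(0,1)$. This is the Bernoulli leaf colouring of Duquesne and Winkel [4, §2.2]. We derive the few facts about it that we need.

Let $f(z)=\sum_jp_jz^j$, let $s=\mathbb E(1-\theta)^L<1$ be the probability that no leaf is marked, and put $D=1-f'(s)>0$. Conditioning on the degree of the root gives $s=f(s)-p_0\theta$. As $\theta\to0$ we have $s\uparrow1$, so l'Hôpital's rule gives

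$$\lim_{\theta\to0}\frac{D^2}{p_0\theta}=\lim_{s\uparrow1}\frac{(1-f'(s))^2}{f(s)-s}=\lim_{s\uparrow1}2f''(s)=2\sigma^2. \tag{2}$$

Let $w(t)$ be the probability that the marked leaves induce a tree of shape $t$. One way for this to happen is that all the marks lie in the subtree of a single child of the root and induce $t$ there. This has probability

$$\sum_j jp_js^{j-1}w(t)=f'(s)\,w(t).$$

If $t=\bullet$, the only other way is that the root is a marked leaf. If $t=(t_1,\dots,t_j)$, the only other way is that the root has exactly $j$ children and the marks in their subtrees induce $t_1,\dots,t_j$. Hence

$$D\,w(\bullet)=p_0\theta,\qquad D\,w\big((t_1,\dots,t_j)\big)=p_j\,w(t_1)\cdots w(t_j). \tag{3}$$

**Lemma 1.** *Let $\gamma>p_2/\sigma^2$. For all sufficiently small $\theta$,*

$$\sum_t w(t)^2\,\gamma^{-2|t|}\le1,$$

*where the sum is over all shapes.*

*Proof.* Let $Z_h$ be the part of the sum coming from shapes of height less than $h$. Then $Z_0=0$, and (3) gives

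$$D^2Z_{h+1}=(p_0\theta/\gamma)^2+\sum_{j\ge2}p_j^2Z_h^{\,j}.$$

Put $r=p_0\theta/(\gamma\sigma)^2$. As $\theta\to0$,

$$(p_0\theta/\gamma)^2+\sum_{j\ge2}p_j^2r^j=\big(\gamma^2\sigma^4+p_2^2+o(1)\big)r^2,$$

whereas $D^2r=\big(2\gamma^2\sigma^4+o(1)\big)r^2$ by (2). Since $p_2<\gamma\sigma^2$, for small $\theta$ the displayed quantity is at most $D^2r$, and also $r\le1$. For such $\theta$, induction gives $Z_h\le r\le1$ for all $h$. Let $h\to\infty$. ∎

### Step 3. Bound the cost of conditioning

Precise asymptotics for $q_n$ are known [5, 6, 8], but we do not use them.

**Lemma 2.** *There is $\kappa>0$ such that $q_n\ge\kappa\exp(-n^{0.45})$ for every admissible $n$.*

*Proof.* Replace the leftmost leaf of a shape with $m$ leaves by a shape with $k$ leaves. The Galton–Watson probability of the result is the product of the two probabilities divided by $p_0\le1$. For fixed $m$ and $k$ this operation is injective, because the number of descendant leaves strictly decreases along the leftmost path. Thus

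$$q_{m+k-1}\ge q_mq_k. \tag{4}$$

We next find a fairly large $k$ for which $q_k$ is not too small. Let $u$ be the probability that exactly two leaves are marked. The two marks lie either in the same subtree of the root or in two different ones, so

$$u=f'(s)\,u+\tfrac12f''(s)\,w(\bullet)^2.$$

By (3) and (2), $u=f''(s)(p_0\theta)^2/(2D^3)\sim C\sqrt\theta$ as $\theta\to0$, with $C>0$.

Take $n$ large and $\theta=n^{-0.9}$, so that $u\sim Cn^{-0.45}$. Given $L=k$, the probability of exactly two marks is $\binom k2\theta^2(1-\theta)^{k-2}$. This is at most $n^{-0.6}$ if $k-1\le n^{0.6}$. It is also at most $n^{-0.6}$ if $k>n/2$, since it is $O((k\theta)^2e^{-k\theta})$ and then $k\theta>n^{0.1}/2$. Therefore

$$\mathbb P\big(n^{0.6}+1<L\le n/2\big)\ge u-n^{-0.6}\ge1/n,$$

and some $k$ in this range has $q_k\ge n^{-2}$.

Now suppose also that $n$ is admissible, and put $m=n-k+1$. Then $n/2<m<n-n^{0.6}$ and $m\equiv1\pmod g$, so $m$ is admissible by part (i). By concavity, for large $n$,

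$$n^{0.45}-m^{0.45}\ge0.45\,(n-m)\,n^{-0.55}\ge0.45\,n^{0.05}\ge2\log n.$$

Since $q_n\ge n^{-2}q_m$ by (4), it follows that

$$q_n\exp(n^{0.45})\ge q_m\exp(m^{0.45}).$$

Every sufficiently large admissible $n$ has such a smaller admissible $m$. So the infimum of $q_n\exp(n^{0.45})$ over admissible $n$ is a minimum of finitely many positive numbers. ∎

### Step 4. Conclude

For $0<\varepsilon\le\frac12$ we have $(1+\varepsilon)^2(1-\varepsilon)=1+\varepsilon(1-\varepsilon-\varepsilon^2)>1$. So we can fix $\rho$ with

$$\tfrac14<(1+\varepsilon)^{-2}<\rho<1-\varepsilon.$$

Put $\gamma=(1+\varepsilon)c\sqrt\rho/e$. Then $\gamma>c/e\ge p_2/\sigma^2$. Let $n$ be large and admissible, put $K_n=((n+1)/q_n)^2$, and let $a\ge(1+\varepsilon)c\sqrt n$. We claim that

$$\mathbb EX_{n,a}\le K_n\,\rho^a. \tag{5}$$

This is trivial for $a>n$. If $2e\sqrt n<a\le n$, then (1) gives $\mathbb EX_{n,a}\le4^{-a}$, which suffices.

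If $a\le2e\sqrt n$, take $\theta=a/n$. Since $\theta\le2e/\sqrt n$, Lemma 1 applies once $n$ is large, uniformly in $a$. Given $L=n$, the number of marks is binomial with parameters $n$ and $a/n$. Its most likely value is $a$, which therefore has probability at least $1/(n+1)$. Given $L=n$ and $a$ marks, the tree is distributed as the unlabelled $T_n$, and the marks form a uniformly random $a$-set of its leaves. Hence

$$w(t)\ge\frac{q_n}{n+1}\,\pi(t)\qquad\text{whenever }|t|=a.$$

By (1) and Lemma 1,

$$\mathbb EX_{n,a}\le K_n\Big(\frac{e^2n}{a^2}\Big)^a\sum_{|t|=a}w(t)^2\le K_n\Big(\frac{e^2\gamma^2n}{a^2}\Big)^a\le K_n\,\rho^a.$$

This proves (5).

Lemma 2 gives $K_n=e^{o(\sqrt n)}$, while $a\ge c\sqrt n$ and $\rho<1-\varepsilon$. So for large $n$, uniformly in $a$,

$$\mathbb P(M_n\ge a)\le\sum_{b\ge a}\mathbb EX_{n,b}\le\frac{K_n}{1-\rho}\,\rho^a\le(1-\varepsilon)^a.$$

Taking $a=\lceil(1+\varepsilon)c\sqrt n\,\rceil$ gives the last assertion of the theorem. ∎

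## 3. Comparison with Pittel's theorem

**The constant.** By (H),

$$\sigma^2\ge\sum_jjp_j=1\qquad\text{and}\qquad 1-p_0\le\tfrac12\sum_jjp_j=\tfrac12.$$

So $\chi\ge1$, with equality only in the binary case. Also $0<\mu<\infty$, and $\mu^{-1/2}\ge2p_2$, because $r-p_2^2r^2\le1/(4p_2^2)$ when $p_2>0$. Therefore $c(\mathbf p)>0$ and

$$c(\mathbf p)=\frac{ep_0}{\chi\sqrt\mu}\ge\frac{2ep_0p_2}{\chi}=\chi\cdot\frac{ep_2}{\sigma^2}.$$

Thus $c=c(\mathbf p)$ is allowed in the theorem, which recovers Pittel's bounds. Outside the binary case a strictly smaller $c$ is allowed. If $p_2=0$, every $c>0$ is allowed, so $M_n/\sqrt n\to0$ in probability.

**Why $n$ must be large.** The statement in [8] says that $T_n$ is defined for every $n$. But if $\mathbf p$ has support $\{0,3,4\}$, then $g=1$ and $q_2=0$. Part (i) gives the exact condition.

The proof of the expectation bound in [8] is asymptotic, and the bound can fail for small $n$. For example, take $p_0=\frac{29}{40}$, $p_2=\frac14$ and $p_{20}=\frac1{40}$. Then $\sigma^2=10$, and the choice $r=1$ shows $\mu>0.9$, so $c(\mathbf p)<0.6$. With $n=a=2$ and $\varepsilon=\frac12$ we have $a\ge(1+\varepsilon)c(\mathbf p)\sqrt n$, yet $\mathbb EX_{2,2}=\frac12>(1-\varepsilon)^2$.

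**The proofs.** Both are first-moment arguments. Our choice $\theta=a/n$ is a probabilistic counterpart of Pittel's Chernoff-type coefficient bound, and the series $\sum_j p_j^2r^j$ already appears in his proof. His technical steps are replaced as follows.

| In [8] | Here |
|---|---|
| Two-phase enumeration of all extensions of an induced tree | The recursion (3) |
| Singular expansion by Weierstrass preparation | L'Hôpital's rule in (2) |
| Analytic continuation to a slit disc and a contour integral for $q_n$ | Grafting and pigeonhole in Lemma 2 |
| An auxiliary branching process and a second contour integral | Induction on height in Lemma 1 |

No result from the references is used in Section 2.

## References

1. D. I. Bernstein, L. S. T. Ho, C. Long, M. Steel, K. St. John and S. Sullivant, *Bounds on the expected size of the maximum agreement subtree*, SIAM J. Discrete Math. 29 (2015), 2065–2074.
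2. D. Bryant, A. McKenzie and M. Steel, *The size of a maximum agreement subtree for random binary trees*, in Bioconsensus, DIMACS Series 61, Amer. Math. Soc., 2003.
3. T. Budzinski and D. Sénizergues, *Maximum agreement subtrees and Hölder homeomorphisms between Brownian trees*, J. Éc. polytech. Math. 11 (2024), 395–430.
4. T. Duquesne and M. Winkel, *Growth of Lévy trees*, Probab. Theory Related Fields 139 (2007); arXiv:math/0509518.
5. I. Kortchemski, *Invariance principles for Galton–Watson trees conditioned on the number of leaves*, Stochastic Process. Appl. 122 (2012); arXiv:1110.2163.
6. N. Minami, *On the number of vertices with a given degree in a Galton–Watson tree*, Adv. in Appl. Probab. 37 (2005).
7. P. Misra and S. Sullivant, *Bounds on the expected size of the maximum agreement subtree for a given tree shape*, SIAM J. Discrete Math. 33 (2019); arXiv:1809.04488.
8. B. Pittel, *Expected number of induced subtrees shared by two independent copies of a random tree*, SIAM J. Discrete Math. 37 (2023); arXiv:2102.05852. Numbering and wording refer to the arXiv version.
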